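\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\PFF}{\mathit{PFF}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Online bin packing of sorted items:\\ beating First Fit Decreasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online bin packing of sorted items, the items arrive in non-increasing order of size, and each one must be packed into a unit bin before the next one is revealed. Since 1973, the best upper bound on the asymptotic competitive ratio for this problem has been the ratio $11/9\approx1.2222$ of First Fit Decreasing, and the best known lower bound is $54/47\approx1.1489$. We show that First Fit Decreasing is not optimal, by presenting a deterministic algorithm whose asymptotic competitive ratio is exactly $59/50=1.18$. This is also below the ratio $71/60$ of the offline algorithm Modified First Fit Decreasing. The algorithm reserves the free space of a fixed fraction of its bins for pairs of future items, and its analysis is not computer-assisted. For items larger than $1/4$, we show that the best possible ratio is exactly $8/7$.
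\end{abstract}

\section{Introduction}
\emph{Bin packing} is one of the first problems for which approximation algorithms and online algorithms were analyzed \cite{J73,JDUGG}. An input is a list $L$ of items with sizes in $(0,1]$. It has to be partitioned into as few sets as possible, called bins, such that the total size of every bin is at most $1$. An \emph{online} algorithm receives the items one at a time, and it places each item permanently, knowing neither the sizes nor the number of the remaining items.

We write $A(L)$ for the number of bins of an algorithm $A$, and $\OPT(L)$ for the minimum number of bins. The \emph{asymptotic competitive ratio} of $A$ is the infimum of the values $R$ for which there is a constant $C$ such that $A(L)\le R\cdot\OPT(L)+C$ for all inputs $L$. For an offline algorithm, the same quantity is called the asymptotic approximation ratio. All ratios in this work are asymptotic.

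We study online algorithms for \emph{sorted} inputs, that is, inputs whose sizes are non-increasing. This is a classic semi-online variant of the problem (see the survey \cite{BB}). Its best known algorithm is First Fit, which is called First Fit Decreasing (FFD) when it is applied to a sorted list. Several offline algorithms improve on FFD, but they use information on items that appear later in the list. The question that we answer is whether such information is necessary, or in other words, whether FFD is an optimal online algorithm for sorted inputs.

\subsection{Previous results}
Johnson \cite{J73} proved that the ratio of FFD is $11/9$, and that it is $71/60$ if no item is larger than $1/2$ (see also \cite{JDUGG}). A shorter proof of the first bound was given by Baker \cite{Baker}, and the tight additive term was found by D\'osa et al.~\cite{DLHT}.

Yao \cite{Yao} gave the first offline algorithm with a ratio below $11/9$. Johnson and Garey \cite{JG} designed Modified First Fit Decreasing (MFFD), and proved that its ratio is $71/60\approx1.1833$. MFFD adds pairs of items to bins that contain an item larger than $1/2$, and in order to do this it inspects the smallest items of the list whose sizes are above $1/6$. Thus it is not online, even for sorted inputs. The offline problem also has asymptotic approximation schemes \cite{FVL,KK}.

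For online algorithms and sorted inputs, Csirik, Galambos, and Tur\'an \cite{CGT} proved a lower bound of $8/7$ in 1983. It was raised to $54/47$ by Balogh, B\'ek\'esi, and Galambos \cite{BBG}. To the best of our knowledge, no upper bound below $11/9$ was known.

For inputs in arbitrary order, the best possible ratio is known to lie between $1.54278$ \cite{BBDEL2} and $1.57829$ \cite{BBDEL1} (see \cite{Martin} for a recent small improvement of the upper bound). Good algorithms for that problem pack a fixed fraction of the items of certain types sparsely, so that larger items can join them later \cite{Yao,LL,RBLL,Seiden}.

\subsection{Our contribution}
We prove the following results.
\begin{itemize}
\item We present an online algorithm for sorted inputs, Patient First Fit (PFF), that satisfies
\[\PFF(L)\le\tfrac{59}{50}\cdot\OPT(L)+61\]
for every sorted list $L$. Hence FFD is not optimal. Since $59/50<71/60$, PFF improves on FFD even for lists without items larger than $1/2$, and it also improves on MFFD.
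\item We show that the factor $59/50$ is tight for PFF.
\item For sorted inputs whose items are larger than $1/4$, we give an algorithm whose ratio is $8/7$, and this is best possible.
\end{itemize}
The first result closes more than half of the gap between $54/47$ and $11/9$. We do not determine the best possible ratio for general sorted inputs, which is now known to lie in $[54/47,\,59/50]$.

Our algorithm combines two known ideas. One is to reserve space in a fixed fraction of the bins \cite{Yao,LL,RBLL}, for which we borrow the terms red and blue from harmonic-type algorithms \cite{Seiden}. The other is that of MFFD \cite{JG}, that two items may use a free space better than one larger item. Our analysis uses weights, where an item is discounted if its bin has room for smaller items, as in \cite{J73,JDUGG}. It is short because the weights are defined from the sizes that actually open bins. In this way, the absence of suitable items for a reserved space is reflected in the weights.

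Section~\ref{s:pre} contains notation and the worst-case example for FFD. The algorithm is defined in Section~\ref{s:alg}, and it is analyzed in Section~\ref{s:weights}. In Section~\ref{s:tight} we prove that the analysis is tight, and we treat items larger than $1/4$.

\section{Preliminaries}\label{s:pre}
We use the same symbol for an item and for its size. A size has \emph{type} $k$ if it belongs to $(\frac1{k+1},\frac1k]$. Items of type $1$ are called \emph{large}. The type of a bin is the type of its first item. Bins are ordered by the times at which they are opened. For a sorted input, all bins of type $k$ precede all bins of higher types.

The following input from \cite{JDUGG} shows what an improved algorithm has to do. It consists of $6m$ items of size $\frac12+\eps$, $6m$ items of size $\frac14+2\eps$, $6m$ items of size $\frac14+\eps$, and $12m$ items of size $\frac14-2\eps$, for a small $\eps>0$. It can be packed into $9m$ bins. An algorithm that opens a bin only when the new item fits nowhere adds the second batch to the bins of the first. The remaining space in those bins is useless, and the algorithm ends with $11m$ bins. Therefore, a better algorithm must sometimes keep an item out of a bin in which it fits, without knowing whether any further item will arrive.

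\section{Algorithm Patient First Fit (PFF)}\label{s:alg}
Let $\sigma=9/59$. We will use the inequalities
\[\tfrac17<\tfrac3{20}<\tfrac5{33}<\sigma<\tfrac16 .\]

\paragraph{Colors.} Every bin is red or blue. The bins of type $3$ are counted as they are opened, and those whose numbers are divisible by $17$ are red. All other bins are initially blue.

A bin of type $1$ is called \emph{paired} if it receives an item of type $2$, and this item is called a \emph{partner}. Otherwise, the bin is called \emph{lone}. When the first item of size at most $1/3$ arrives, it is already known which bins are lone. Before packing this item, the algorithm numbers the lone bins in their order, and it recolors those with even numbers red. No other color is ever changed.

\paragraph{Cores and gaps.} The \emph{core} of a bin of type $k$ consists of its first $k$ items, except that the core of a red bin of type $3$ consists of its first two items. The core is \emph{complete} if this number of items was reached. In this case, the \emph{gap} of the bin is $1$ minus the total size of the core. Items that do not belong to the core are called \emph{extra} items.

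\paragraph{The packing rule.} A bin \emph{accepts} an item $y$ if $y$ fits into it, with one restriction. A red bin with a complete core and gap $g$ accepts $y$ only if
\[y\le\max\{g/2,\ \sigma\}.\]
PFF packs every item into the first bin that accepts it. If there is no such bin, the item opens a new bin.

\medskip
Thus a red bin waits until the items are small enough for two of them to share its gap, and it stops waiting when the sizes drop to $\sigma$. A bin whose core is incomplete accepts any new item, because the input is sorted. Consequently, \emph{the core of a bin is complete before the next bin is opened}.

\section{Weighting functions and results}\label{s:weights}
Fix a non-empty sorted input $L$, and let $x$ be the item that opens the last bin. Deleting the items that follow $x$ does not change the cost of PFF, and it does not increase $\OPT(L)$. We therefore assume that $x$ is the last item.

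If $x>1/2$, the packing is optimal. If $x\le\sigma$, then $x$ did not fit into any earlier bin. Each of these bins has a total size above $1-\sigma=50/59$, and $\PFF(L)\le\frac{59}{50}\OPT(L)+1$. In the rest of this section we assume that
\[\sigma<x\le1/2,\]
so all items have types in $\{1,\ldots,6\}$. We will define weights such that the bins of PFF have an average weight of at least $60$, apart from a constant number of bins, while no feasible bin has weight above $70.8=60\cdot\frac{59}{50}$.

Let $S$ be the set of sizes of the first items of the bins of types $2,\ldots,6$. The smallest element of $S$ is $x$.

\begin{lemma}\label{l:fill}
Consider the time at which an item of size $s\in S$ opens a bin, and let $B$ be an earlier bin, whose gap is $g$. The following hold at this time.
\begin{enumerate}
\item[(a)] If $B$ is blue and $s\le g$, then $B$ has an extra item of size at least $s$. If its first extra item $y$ satisfies $y+s\le g$, then it has two such items.
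\item[(b)] If $B$ is red and $2s\le g$, then $B$ has two extra items of size at least $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The core of $B$ is complete, all its items have sizes of at least $s$, and it does not accept $s$. This gives (a). In (b) we have $g/2\ge s>\sigma$, so every extra item of $B$ has size at most $g/2$. With fewer than two extra items, $B$ would have a free space of at least $g/2$, and it would accept $s$.
\end{proof}

All bins of type $1$ are blue while items of type $2$ arrive. Hence, part (a) implies the following.
\begin{equation}\label{e:partner}
\parbox{0.85\textwidth}{If a bin of type $1$ has gap $g$, and $s\in S$ is a size of type $2$ with $s\le g$, then the bin is paired, and its partner has size at least $s$.}
\end{equation}

\begin{definition}
For $s\in S$ of type $k$, let
\[
v(s)=\begin{cases}
\dfrac{60-u(1-ks)}{k}, & \text{if } k\ne3,\\[2ex]
\dfrac{17\cdot60-16\,u(1-3s)-2\,u(\frac12-s)}{50}, & \text{if } k=3,
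\end{cases}
\]
where $u(r)=\max\{v(t): t\in S,\ t\le r\}$ for $r\ge x$, and $u(r)=0$ for $r<x$. The size $s$ is \emph{reduced} if $ks+x\le1$, and otherwise it is \emph{full}.
\end{definition}

The arguments of $u$ in the formula for type $k$ are smaller than $\frac1{k+1}$. Thus $v$ is well defined, by going through the types in the order $6,5,4,3,2$. For type $3$, the formula reads $v(s)=20.4-0.32\,u(1-3s)-0.04\,u(\frac12-s)$.

\begin{lemma}\label{l:values}
Every $s\in S$ satisfies $v(s)\ge10$, and $v(s)$ is as in the following table.
\begin{center}
\begin{tabular}{l|ccccc}
type & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
full & $30$ & $\le20.4$ & $15$ & $12$ & $10$\\
reduced & $\le25$ & $\le16.8$ & in $[12,12.5]$ & $10$ & does not occur
\end{tabular}
\end{center}
Moreover, for $s,t\in S$,
\begin{align}
v(s)&\le30-v(t)/2 &&\text{if $s$ has type $2$ and $2s+t\le1$,}\label{e:two}\\
v(s)&\le20.4-0.36\,v(t) &&\text{if $s$ has type $3$ and $3s+t\le1$,}\label{e:three}\\
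v(s)+v(t)&\le34.8 &&\text{if $s$ has type $3$ and $s+t\le1/2$.}\label{e:pair}
\end{align}
\end{lemma}
\begin{proof}
We consider the types in decreasing order. The term $u(1-ks)$ is zero for a full size, and it is at least $v(x)\ge10$ for a reduced size. Sizes of type $6$ are full, since $x>1/7$. For types $5$, $4$, $3$, and $2$, the values of $u$ in the formula are at most $10$, $12$, $15$, and $20.4$, respectively. This gives $v(s)\ge10$, and it gives all entries of the table except for the bound $16.8$.

Inequality \eqref{e:two} follows from $u(1-2s)\ge v(t)$. For \eqref{e:three}, we have $\frac12-s\ge1-3s\ge t$, so both values of $u$ are at least $v(t)$. Taking $t=x$ gives the bound $16.8$. For \eqref{e:pair}, we have $u(\frac12-s)\ge v(t)$ and $t<1/4$, so $v(s)+v(t)\le20.4+0.96\cdot15=34.8$.
\end{proof}

For $r\ge0$, let $w(r)$ be the maximum of $\sum_i v(s_i)$ over all multisets $\{s_i\}$ of elements of $S$ with $\sum_i s_i\le r$. A multiset that attains the maximum is called \emph{optimal for $r$}. The function $w$ is non-decreasing and superadditive, and $w(r)\ge u(r)$. Since $2\sigma>1/6$, we have $w(r)\le10$ for $r\le1/6$.

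\begin{lemma}\label{l:gap}
Let $g<1/2$, and let $M$ be optimal for $g$.
\begin{enumerate}
\item[(a)] If $M$ contains a size $s$ of type $2$, then $w(g)\le v(s)+10\le40$.
\item[(b)] Otherwise, $|M|\le3$ and $w(g)\le34.8$. If in addition $g<5/12$, then $w(g)\le30.4$. If $|M|=3$, then all sizes of $M$ are below $1/5$, and the smallest one is below $1/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the rest of $M$ has a total size below $1/6$. In (b), $|M|\le3$ holds since $4\sigma>1/2$. If $|M|\le1$, then $w(g)\le20.4$. Let $|M|=2$. If no size has type $3$, then $w(g)\le30$. Otherwise \eqref{e:pair} applies, and for $g<5/12$ the second size is below $1/6$, so $w(g)\le20.4+10$. If $|M|=3$, then $g>3\sigma>5/12$. In this case all sizes are below $\frac12-2\sigma<\frac15$, the smallest is below $1/6$, and $w(g)\le12+12+10$.
\end{proof}

We can now define the weights of items. A partner may occupy a gap that an optimal solution uses in a much better way, and we increase its weight accordingly. For a partner $b$, let $g(b)$ be the gap of its bin in the packing of PFF.

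\begin{definition}
The weight of an item $y\le1/2$ is
\[
W(y)=\max\Bigl(\{w(y)\}\cup\{\,w(g(b))-10.8 : b\text{ is a partner},\ b\le y\,\}\Bigr).
\]
The item is \emph{raised} if $W(y)>w(y)$. The weight of a large item $a$ is
\[
W(a)=\begin{cases}
70.8-w(1-a), & \text{if its bin is lone,}\\
60-W(b), & \text{if its bin has the partner $b$.}
\end{cases}
\]
For a set $X$ of items, $W(X)$ denotes its total weight.
\end{definition}

By Lemma~\ref{l:gap}, all weights are non-negative. Since $W(b)\ge w(g(b))-10.8$ for every partner $b$, every large item $a$ satisfies
\begin{equation}\label{e:large}
W(a)\le70.8-w(1-a).
\end{equation}

\begin{lemma}\label{l:raised}
A raised item $y$ has type $2$, and $W(y)\le24$. If $s\in S$ has type $2$ and $s<5/12$, then $W(y)+v(s)\le49.6$.
\end{lemma}
\begin{proof}
There is a partner $b\le y$ such that $W(y)=w(g)-10.8$, where $g=g(b)$. In particular, $y$ has type $2$. By \eqref{e:partner}, every $s\in S$ of type $2$ with $s\le g$ satisfies $s\le b\le y$, and therefore
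\[v(s)\le w(y)<W(y).\]
If a multiset that is optimal for $g$ contained such a size, Lemma~\ref{l:gap}(a) would give $w(g)<W(y)+10=w(g)-0.8$. Hence Lemma~\ref{l:gap}(b) applies, and $W(y)\le24$.

Now let $s<5/12$ be a size of type $2$ in $S$. If $s\le g$, then $v(s)<W(y)\le24$. Otherwise $g<5/12$, so $W(y)\le19.6$, while $v(s)\le30$.
\end{proof}

The next lemma is the reason for coloring half of the lone bins red.

\begin{lemma}\label{l:lone}
If two consecutive lone bins have gaps of at least $g$, then their extra items have a total weight of at least $2w(g)-21.6$.
\end{lemma}
\begin{proof}
Let $s_1\ge\cdots\ge s_j$ be optimal for $g$, and let $v_i=v(s_i)$. By \eqref{e:partner}, none of these sizes has type $2$, so $j\le3$. There is nothing to prove if $j=0$. Otherwise the recoloring took place, so one bin is blue and the other is red. We apply Lemma~\ref{l:fill} to both of them.

If $j\le2$, the extra items of the blue bin weigh at least $v_1$. Those of the red bin weigh at least $2v_2$, since $2s_2\le g$ (we let $v_2=0$ if $j=1$). The total is at least $2w(g)-v_1\ge2w(g)-20.4$.

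If $j=3$, then $v_2\le12$ and $v_3=10$, by Lemma~\ref{l:gap}(b). We show that the extra items of each bin weigh at least $v_1+v_2=w(g)-10$. We have $s_1<1/5<s_2+s_3$, so $2s_1\le g$. Hence the red bin has two extra items of size at least $s_1\ge s_2$, as required. Let $g'\ge g$ be the gap of the blue bin, and let $y\ge s_1$ be its first extra item.
\begin{itemize}
\item If $y+s_2\le g'$, there is a second extra item of size at least $s_2$.
\item If $y+x\le g'<y+s_2$, then $y>s_1+s_3$, so $W(y)\ge v_1+10$. There is also a second extra item, of weight at least $10$, and $v_1+20\ge v_1+v_2$.
\item If $g'<y+x$, then $y>g-x\ge s_1+s_2$, so $W(y)\ge v_1+v_2$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l:cost}
$W(L)\ge60\cdot(\PFF(L)-61)$.
\end{lemma}
\begin{proof}
Every paired bin has weight at least $60$ by definition.

Suppose that there are $n$ lone bins, with gaps $g_1\le\cdots\le g_n$, and let $2\le i\le\lfloor n/2\rfloor$. Each of the large items of the lone bins $2i-3$ and $2i-2$ weighs at least $70.8-w(g_{2i-1})$. By Lemma~\ref{l:lone}, the extra items of the lone bins $2i-1$ and $2i$ weigh at least $2w(g_{2i-1})-21.6$. The sum is at least $120$, and different values of $i$ use different items. Hence the lone bins have a total weight of at least $120(\lfloor n/2\rfloor-1)\ge60(n-3)$.

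Next, suppose that there are $n$ bins of a type $k\ge2$. Let $p=17$ if $k=3$, and let $p=1$ otherwise. Split the first $pq$ of these bins into $q=\lfloor n/p\rfloor$ groups of $p$ consecutive bins. Fix $2\le i\le q-1$, and let $t\in S$ be the first item of group $i$.

The cores of group $i-1$ were completed before $t$ arrived, so each of their items weighs at least $v(t)$. The number of these items is $k$ if $k\ne3$, and it is $16\cdot3+2=50$ if $k=3$.

The items of group $i$ have sizes of at most $t$. Thus a blue bin of this group has a gap of at least $1-kt$, and for $k=3$ the red bin has a gap of at least $1-2t$. The sizes in $S$ that determine $u(1-kt)$, and $u(\frac12-t)$ for $k=3$, have types above $k$, so they open later bins. By Lemma~\ref{l:fill}, the extra items weigh at least $u(1-kt)$ in each blue bin, and at least $2u(\frac12-t)$ in the red bin.

By the definition of $v(t)$, the cores of group $i-1$ and the extra items of group $i$ together weigh at least $60p$. The bins of type $k$ therefore weigh at least $60p(q-2)\ge60(n-3p+1)$.

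Altogether, the number of bins that are not accounted for is at most $3+50+4\cdot2=61$.
\end{proof}

\subsection{Upper bounds on the asymptotic competitive ratio}
In this part, $X$ is a set of items of $L$ whose total size is at most $1$.

\begin{lemma}\label{l:optlarge}
If $X$ contains a large item, then $W(X)\le70.8$.
\end{lemma}
\begin{proof}
Let $a$ be the large item, and let $g=1-a$. If no item of $X$ is raised, the other items weigh at most $w(g)$ by superadditivity, and we are done by \eqref{e:large}.

Otherwise, let $y\in X$ be raised, where $W(y)=w(g(b))-10.8$ for a partner $b\le y$. The rest of $X$ has a total size below $1/6$, so its weight is at most $10$. If $g\ge g(b)$, then $W(y)+10\le w(g)$, and \eqref{e:large} applies again. If $g<g(b)$, the bin of $a$ precedes the bin of $b$ in the packing of PFF. It was blue when $b$ arrived, and it did not accept $b$ although $b\le y\le g$. Hence it already had a partner $b'\ge b$. By the definition of the weights, $W(b')\ge w(g(b))-10.8=W(y)$, and
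\[W(X)\le60-W(b')+W(y)+10\le70.\qedhere\]
\end{proof}

\begin{lemma}\label{l:optsmall}
If $X$ contains no large item, then $W(X)\le70.8$.
\end{lemma}
\begin{proof}
Replace every item $y\in X$ that is not raised by a multiset that is optimal for $y$, and give each size $s$ of this multiset the weight $v(s)$. The total weight is unchanged, and the total size does not increase. We obtain a collection of \emph{elements} of size at least $x$, each of which is a size from $S$ or a raised item.

Elements larger than $1/3$ are called \emph{big}. There are at most two of them, and each weighs at most $30$. The other elements belong to $S$. Denote them by $s_1\ge\cdots\ge s_j$, and let $v_i=v(s_i)$ and $V=v_1+\cdots+v_j$. We use the table of Lemma~\ref{l:values} throughout.

\paragraph{Case 1: two big elements.} Here $j\le2$, since $3\sigma>1/3$. If $j=0$, the weight is at most $60$.

Let $j=1$. If no big element is raised, the smaller one, $b$, satisfies $2b+s_1\le1$. By \eqref{e:two}, the total weight is at most $60+v_1/2\le70.2$. If a big element is raised, we use Lemma~\ref{l:raised}. For $s_1\le1/4$, the total is at most $24+30+15=69$. For $s_1>1/4$, both big elements are below $5/12$, and the total is at most $49.6+20.4=70$.

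Let $j=2$. Then $s_1<\frac13-\sigma<\frac15$ and $s_2<\frac16$, so $v_1\le12$ and $v_2=10$. Each big element $b$ is below $\frac23-s_1-s_2$, and hence $2b+s_1<\frac43-3\sigma<1$. Its weight is at most $30-v_1/2$, by \eqref{e:two} or by Lemma~\ref{l:raised}. The total is at most $70$.

\medskip
In the remaining cases there is at most one big element. Three elements then weigh at most $30+2\cdot20.4=70.8$, so we assume that there are at least four.

\paragraph{Case 2: one big element, which is a full size from $S$.} The other elements have a total size below $\frac{1+x}2$, and we show that $V\le40.8$. Since $x>1/7$, we have $4x>\frac{1+x}2$, so $j=3$. From $3x\le3s_3<\frac{1+x}2$ we get $x<1/5$ and then $s_3<1/5$, so $v_3\le12$.

Moreover, $s_1+s_2<\frac{1-x}2$. Thus $s_2<\frac{1-x}4$, which implies $v_2\le12.5$. If $s_1\le1/4$, then $V\le39.5$. Otherwise $s_2<\frac14-\frac x2<\frac15$, and $s_1$ is reduced because $s_1<\frac{1-3x}2<\frac{1-x}3$. In this case $V\le16.8+12+12=40.8$.

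\paragraph{Case 3: one big element $b$, which is reduced or raised.} The weight of $b$ is at most $25$, so it suffices to show that $V\le45.8$. By \eqref{e:two} and Lemma~\ref{l:raised}, the weight of $b$ is at most $24$ if
\begin{equation}\label{e:cond}
v_i\ge12\quad\text{and}\quad2b+s_i\le1\quad\text{for some } i,
\end{equation}
and then $V\le46.8$ suffices. The sum of the sizes $s_i$ is below $2/3$, so $j\in\{3,4\}$.

Let $j=4$. Then $s_4<1/6$. Also $s_2<1/5$, since $\frac25+2\sigma>\frac23$. Since $x>5/33$, we have $s_1<\frac23-3x<\frac{1-x}4$, and so $v_1\le12.5$. Hence $V\le12.5+12+12+10=46.5$. Either $V=40$, or some $v_i$ is at least $12$. In the latter case \eqref{e:cond} holds, because
\[2b+s_i\le2-2(s_1+s_2+s_3+s_4)+s_i\le2-7x<1.\]

Let $j=3$. If $s_1\le1/4$, then $V\le45$. If $s_2\le1/5$, then $V\le44.4$. If $s_2>1/4$, then $s_3<1/6$ and $s_1<\frac5{12}-x$. This gives $3s_1+x<\frac54-2x<1$, so $s_1$ and $s_2$ are reduced, and $V\le43.6$. We are left with the situation where $s_1$ has type $3$ and $s_2$ has type $4$.
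\begin{itemize}
\item If $s_3$ has type $6$, then $V\le20.4+15+10=45.4$.
\item If $s_3$ has type $5$, then $s_1+s_2<1/2$, and $V\le34.8+12=46.8$ by \eqref{e:pair}. Condition \eqref{e:cond} holds for $i=2$, since $v_2\ge12$ and
$2b+s_2\le2-2s_1-s_2-2s_3<2-\frac12-\frac15-\frac13<1$.
\item If $s_3$ has type $4$, then $3s_1+s_2<2-2s_2-3s_3<1$. By \eqref{e:three}, $V\le20.4+0.64\,v_2+v_3\le45$.
\end{itemize}

\paragraph{Case 4: no big element.} Here $j\in\{4,5,6\}$, and we show that $V\le70.8$.

Let $j=4$. If $s_3\le1/4$, then $V\le2\cdot20.4+2\cdot15=70.8$. Otherwise $s_4<1/4$ and $3s_3+s_4\le1$. By \eqref{e:three}, $V\le3\cdot20.4+0.64\,v_4\le70.8$.

Let $j\ge5$ and $s_j\le1/6$ (the latter always holds if $j=6$). Then $x\le1/6$. Let $\rho=\frac{60}{1-x}>70$. We claim that $v_i\le\rho s_i$ for every $i$. A full size $s$ of type $k$ exceeds $\frac{1-x}k$, and it weighs at most $60/k$. This is true also for $k=3$, since $\frac12-s\ge\frac16\ge x$ gives $u(\frac12-s)\ge10$. A reduced size of type $k\in\{3,4,5\}$ exceeds $\frac1{k+1}$, and by the table it weighs at most $\frac{70}{k+1}$. This proves the claim. Since $v_j=10$, we get $V\le10+\rho(1-s_j)\le70$.

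Finally, let $j=5$ and $s_5>1/6$. Clearly $s_5\le1/5$. If $s_1\le1/4$, we use $4s_4+x\le1$, which gives $v_4\le12.5$ and $V\le45+12.5+12=69.5$. Assume that $s_1>1/4$. Then $s_2<1/4$, and $s_4\le1/5$ because $\frac14+\frac35+\frac16>1$.
\begin{itemize}
\item If $s_3\le1/5$, then $s_1+s_2<1/2$ and \eqref{e:pair} give $V\le34.8+3\cdot12=70.8$.
\item If $s_3>1/5$, then $s_1<\frac35-2s_5$, so $3s_1+x<\frac95-5s_5<1$. Thus $s_1$ is reduced, and $V\le16.8+2\cdot15+2\cdot12=70.8$.\qedhere
\end{itemize}
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
For every sorted list $L$, it holds that $\PFF(L)\le\frac{59}{50}\cdot\OPT(L)+61$.
\end{theorem}
\begin{proof}
The cases $x>1/2$ and $x\le\sigma$ were handled at the beginning of the section. In the remaining case, we apply Lemmas~\ref{l:optlarge} and~\ref{l:optsmall} to the bins of an optimal solution. Together with Lemma~\ref{l:cost}, this gives
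\[60\cdot(\PFF(L)-61)\le W(L)\le70.8\cdot\OPT(L).\qedhere\]
\end{proof}

\section{Tight bounds}\label{s:tight}
Both results of this section use the same input. For an even integer $n$, let $P_n$ consist of $n$ items of size $0.4$, followed by $2n$ items of size $0.3$. We have $\OPT(P_n)=n$.

\begin{proposition}
The asymptotic competitive ratio of PFF is exactly $59/50$.
\end{proposition}
\begin{proof}
Consider $P_{50m}$. The first batch occupies $25m$ bins, which have no room for the second batch. A red bin of type $3$ has gap $0.4$, so it does not accept a third item of size $0.3$. Hence every $50$ items of the second batch occupy $17$ bins, and the total cost is $25m+34m=59m$. The matching upper bound is Theorem~\ref{t:main}.
\end{proof}

FFD uses at least $7n/6$ bins for $P_n$. We show that if all items are larger than $1/4$, as they are in $P_n$, then reserving space for pairs gives an optimal online algorithm. The lower bound of $8/7$ is due to \cite{CGT}. We include a proof in order to show that it holds for this class of inputs.

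\begin{theorem}
For sorted inputs whose items are larger than $1/4$, the best possible asymptotic competitive ratio is $8/7$.
\end{theorem}
\begin{proof}
Suppose that an online algorithm uses $A_1$ bins for the first batch of $P_n$, and $A_2$ bins for the entire input. Then $n-A_1$ bins contain two items of size $0.4$, and they receive nothing else. No bin contains more than three items, so $3n\le3A_2-(n-A_1)$, that is, $A_1+3A_2\ge4n$. The optimal costs at the two times are $n/2$ and $n$. Therefore the ratio is at least $4/(\frac12+3)=8/7$.

For the upper bound, we use the packing rule of Section~\ref{s:alg} with different colors. Every fourth bin of type $2$ is red, and its core is its first item. All other bins are blue, and there is no recoloring. Define $x$ and $S$ as in Section~\ref{s:weights}, where we may assume that $1/4<x\le1/2$ and that $x$ is the last item. Lemma~\ref{l:fill} holds with the same proof. Let $v(s)=20$ for $s\in S$ of type $3$, and let
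\[v(s)=\frac{4\cdot60-3\,u(1-2s)-2\,u(\frac{1-s}2)}{7}\]
for $s\in S$ of type $2$, where $u$ is obtained from $v$ as before. Both arguments of $u$ are below $1/3$, so its values here are $0$ or $20$. An item $y\le1/2$ gets the weight $u(y)$, and a large item $a$ gets the weight $60-u(1-a)$. These weights are non-negative.

By Lemma~\ref{l:fill}(a), every bin of type $1$ weighs at least $60$. For type $3$ we use the grouping argument of Lemma~\ref{l:cost} with $p=1$. For type $2$ we use it with $p=4$. A group that starts with an item $t$ consists of three blue bins with gaps of at least $1-2t$ and one red bin with a gap of at least $1-t$, and every group has seven core items. Thus the total weight is at least $60(A(L)-13)$, where $A(L)$ is the cost of the algorithm.

It remains to show that a feasible bin weighs at most $480/7$. A bin with a large item $a$ has at most one other item, so it weighs at most $60$. In any other bin, replace each item $y$ by a size from $S$ that attains $u(y)$. There are at most three sizes, and each weighs at most $240/7$, so we may assume that there are exactly three. The smallest of them, $t$, has type $3$. Any size $s$ of type $2$ in the bin satisfies $t\le\frac{1-s}2$, and so $v(s)\le200/7$. If there are two sizes of type $2$, the smaller one also satisfies $t\le1-2s$, and its weight is $20$. In all cases, the total is at most $200/7+20+20=480/7$. Hence $A(L)\le\frac87\cdot\OPT(L)+13$.
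\end{proof}

\end{document}
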